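\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\IS}{I_{\mS}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ap}{\mathrm{Ap}}
\newcommand{\Tor}{\mathrm{Tor}}

\newtheorem{thm1}{Theorem}[section]
\newtheorem{lem1}[thm1]{Lemma}
\newtheorem{cor1}[thm1]{Corollary}
\newtheorem{prop1}[thm1]{Proposition}
\theoremstyle{definition}
\newtheorem{def1}[thm1]{Definition}
\newtheorem{rem1}[thm1]{Remark}
\newtheorem{ex1}[thm1]{Example}
\newtheorem{prob1}[thm1]{Open problem}
\newtheorem{quest1}[thm1]{Question}

\begin{document}

\title[Numerical semigroups of large multiplicity]{On Betti numbers and Wilf's inequality for numerical semigroups of large multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

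\begin{abstract}
The Betti numbers of the toric ideal of a numerical semigroup are bounded in terms of the embedding dimension $n$ and the multiplicity $m$, but their largest values are known in very few cases. In this work we find the order of growth of these values. For every $n\geq 4$, the largest number of relations, the largest type and the largest value of every intermediate Betti number are all of order $m^{1-1/(n-2)}$, and our upper and lower bounds differ by a factor which is polynomial in $n$. The bounds valid for arbitrary Cohen--Macaulay rings have order $m^{1-1/(n-1)}$. As a consequence, we prove a conjecture of Moscariello and Sammartano on the type. By the same method we show that Wilf's inequality holds, with a margin proportional to the conductor, whenever $n\geq 3$ and $m\geq (7n)^{3n}$. Hence, in each embedding dimension, Wilf's conjecture is reduced to finitely many multiplicities. We end with some open questions.
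\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mS\subseteq\N$ be a numerical semigroup with minimal generators $a_0<a_1<\cdots<a_e$. The number $n=e+1$ is the \emph{embedding dimension} of $\mS$, and $m=a_0$ is its \emph{multiplicity}. Fix a field $\K$ and set $\deg(x_j)=a_j$. The \emph{toric ideal} $\IS$ is the kernel of the map from $\K[x_0,\ldots,x_e]$ onto $\K[\mS]\subseteq\K[t]$ that sends $x_j$ to $t^{a_j}$. The \emph{Betti numbers} of $\mS$ are
\[ \beta_i(\mS)=\dim_\K \Tor_i^{\K[x_0,\ldots,x_e]}(\K[\mS],\K),\qquad 1\leq i\leq n-1. \]
The first one is the \emph{number of relations} of $\mS$, that is, the size of any Markov basis of $\IS$. The last one is the \emph{type} of $\mS$. For background on numerical semigroups we refer to \cite{RG}.

For $n\leq 3$ the Betti numbers are at most $3$, by \cite{H}. For $n\geq 4$ neither the number of relations \cite{Br} nor the type \cite{FGH} is bounded in terms of $n$. Both become bounded once the multiplicity is fixed, and this leads to the numbers
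\[ b_i(n,m)=\max\{\beta_i(\mS)\mid \mS \text{ has embedding dimension } n \text{ and multiplicity } m\}. \]
The determination of $b_1(n,m)$ is asked for in \cite[Question 7.2]{EHOOP}. It is Problem 2 in the survey \cite{MS2}, where Problem 5 is the same question for $b_{n-1}(n,m)$. Exact values have been obtained when $m-n$ is small \cite{EHOOP,MS1}.

For fixed $n$ and large $m$ much less is known. Elias, Robbiano and Valla \cite{ERV}, Elias, Geramita and Valla \cite{EGV}, and Valla \cite{V} gave sharp bounds for arbitrary Cohen--Macaulay local rings, and these grow like $m^{1-1/(n-1)}$. Moscariello and Sammartano proved that numerical semigroups do not reach the bound on the number of relations when $m$ is large \cite[Theorem 1.2]{MS1}. They conjectured that the same happens for the type \cite[Conjecture 5.3]{MS1}, and this is listed as open in the 2026 update of \cite[Problem 6]{MS2}. In the other direction, the $4$-generated semigroups of \cite{Br} have a number of relations of order $\sqrt m$. See \cite[Conjecture 7.1]{EHOOP} and \cite{Ch} for more on the case $n=4$. We do not know of earlier families of fixed embedding dimension with a faster growth.

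The main goal of this paper is to find the true order of growth, for every $n$ and every $i$. The following statement summarizes Theorems \ref{th:upper} and \ref{th:lower}.

\begin{thm1}\label{th:A}
Let $n\geq 4$, $1\leq i\leq n-1$ and $m\geq 400(n-2)^3$. Then
\[ \frac{1}{32(n-2)}\binom{n-2}{i-1}\, m^{1-\frac1{n-2}}\ \leq\ b_i(n,m)\ \leq\ 10(n-1)\binom{n-1}{i}\, m^{1-\frac1{n-2}}. \]
\end{thm1}

The ratio of the two bounds is less than $320n^3$. The conjecture of Moscariello and Sammartano follows, see Corollary \ref{cor:conj}. We do not determine the exact value of $b_i(n,m)$.

Our approach bears some resemblance to the work of Garc\'ia-Marco and Tatakis on robust toric ideals \cite{GT}. They study a toric ideal through the smaller ones obtained by discarding variables, they recognize minimal binomials by Nakayama's lemma, and they compare the ideal of a numerical semigroup with its initial ideals \cite[Propositions 2.1 and 2.3, Section 4]{GT}. Here we discard variables in an initial ideal. Modulo $x_0$, all its minimal generators but at most one lie in a subring that misses a variable, and we show that this costs one dimension in the count of syzygies. For the lower bound we split the generators of $\mS$ into two subsets, and we force many minimal relations between the two.

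The same property of the initial ideal has a second application. Let $c(\mS)$ be the conductor of $\mS$, and let $\lambda(\mS)$ be the number of elements of $\mS$ smaller than $c(\mS)$. Wilf's conjecture \cite{W} states that $\lambda(\mS)\geq c(\mS)/n$. It is known, for instance, for $n\leq 3$ \cite{FGH}, for $m\leq 18$ \cite{BGOW}, for $c(\mS)\leq 3m$ \cite{E1} and for $m\leq 3n$ \cite{E2}. For fixed $n$, Zhai \cite{Z} proved that, given $\varepsilon>0$, the weaker inequality $\lambda(\mS)/c(\mS)>1/n-\varepsilon$ has finitely many exceptions. We show that for large multiplicity the error term has the opposite sign.

\begin{thm1}\label{th:B}
Let $\mS$ be a numerical semigroup of embedding dimension $n\geq 3$ and multiplicity $m\geq(7n)^{3n}$. Then
\[ \frac{\lambda(\mS)}{c(\mS)}\ \geq\ \frac1n+\frac1{36n^4}. \]
In particular, $\mS$ satisfies Wilf's conjecture.
\end{thm1}

This does not settle Wilf's conjecture, since finitely many multiplicities remain in each embedding dimension.

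The paper is organized as follows. In Section 2 we recall the facts on Ap\'ery sets and initial ideals that we need. Section 3 contains the proof of Theorem \ref{th:A} and Section 4 the proof of Theorem \ref{th:B}. Section 5 collects some questions.

\section{Remarks on Ap\'ery sets and initial ideals}

The results of this section are known, and we include the short proofs. We write $R=\K[x_1,\ldots,x_e]$ and denote by $\eps_1,\ldots,\eps_e$ the canonical basis of $\Z^e$. For $u\in\N^e$ we set
\[ w(u)=u_1a_1+\cdots+u_ea_e,\qquad |u|=u_1+\cdots+u_e. \]
A \emph{staircase} is a finite nonempty set $\Sigma\subseteq\N^e$ such that $u\in\Sigma$ and $0\leq v\leq u$ imply $v\in\Sigma$. Its \emph{corners} are the minimal elements of $\N^e\setminus\Sigma$. A \emph{$j$-line} of $\Sigma$ is a nonempty set of the form $\Sigma\cap(u+\Z\eps_j)$.

The Ap\'ery set $\Ap(\mS)=\{s\in\mS\mid s-m\notin\mS\}$ has exactly one element in each residue class modulo $m$. None of its elements has a factorization involving $a_0$.

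\begin{def1}
Fix a monomial order $\prec$ on $R$. For each $s\in\Ap(\mS)$ take the $\prec$-smallest $u\in\N^e$ with $w(u)=s$. We denote the set of these vectors by $\Sigma_\mS$, and the $\K$-span of the monomials $\x^u$ with $u\notin\Sigma_\mS$ by $J_\mS$.
\end{def1}

\begin{prop1}\label{pr:initial}
The set $\Sigma_\mS$ is a staircase with $m$ points, whose weights are pairwise distinct modulo $m$. Moreover, $\beta_i(\mS)\leq\beta_i(R/J_\mS)$ for all $i$.
\end{prop1}
\begin{proof}
Let $u\in\Sigma_\mS$ with $u_j>0$. Then $w(u)-a_j\in\Ap(\mS)$. If this element had a factorization $v\prec u-\eps_j$, then $v+\eps_j\prec u$ would be a factorization of $w(u)$. Hence $u-\eps_j\in\Sigma_\mS$, and $\Sigma_\mS$ is a staircase.

Write $\K[\mS]/(t^m)=R/\bar I$. The monomials $\x^u$ with $u\in\Sigma_\mS$ form a basis of this ring, and every other monomial is either zero in it or equal to a smaller monomial. Thus $J_\mS={\rm in}_\prec(\bar I)$. Since $t^m$ is a nonzerodivisor, $\beta_i(\mS)=\beta_i(R/\bar I)$. Finally, Betti numbers do not decrease when passing to an initial ideal \cite[Theorem 8.29]{MiS}.
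\end{proof}

The next lemma distinguishes $\Sigma_\mS$ from an arbitrary staircase. It is a classical observation on distance diagrams of abelian Cayley digraphs, which have at most one ``notch'', see \cite{FFZ}.

\begin{lem1}\label{lm:corner}
At most one corner of $\Sigma_\mS$ has all its coordinates positive.
\end{lem1}
\begin{proof}
Let $g$ be such a corner, and let $u\in\Sigma_\mS$ satisfy $w(u)\equiv w(g) \pmod m$. If $u_j>0$ for some $j$, then $u-\eps_j$ and $g-\eps_j$ are points of $\Sigma_\mS$ with congruent weights. This gives $u=g$, which is absurd. Hence $u=0$ and $m$ divides $w(g)$. If $g'$ is another such corner, then $g-\eps_1$ and $g'-\eps_1$ are points of $\Sigma_\mS$ with congruent weights, so $g=g'$.
\end{proof}

To bound Betti numbers from below we use the simplicial complexes
\[ \Delta_z=\Big\{F\subseteq\{a_0,\ldots,a_e\}\ \Big|\ z-\sum_{a\in F}a\in\mS\Big\},\qquad z\in\mS. \]

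\begin{thm1}\cite[Proposition 1.1]{BH}\label{th:BH}
For every $i$,
\[ \beta_i(\mS)=\sum_{z\in\mS}\dim_\K\widetilde H_{i-1}(\Delta_z;\K). \]
\end{thm1}

For $i=1$ this is the combinatorial form of the criterion for minimal binomials given by Nakayama's lemma.

\section{Betti numbers of numerical semigroups of given multiplicity}

\subsection{The upper bound}

The goal of this subsection is the following result, which holds for every multiplicity.

\begin{thm1}\label{th:upper}
Let $\mS$ be a numerical semigroup of embedding dimension $e+1\geq 4$ and multiplicity $m$. Then, for $1\leq i\leq e$,
\[ \beta_i(\mS)\leq 10e\binom ei m^{1-\frac1{e-1}}. \]
\end{thm1}

For $i=1$ a bound of this order follows quickly from Lemma \ref{lm:corner}, because one only has to count corners inside the coordinate hyperplanes. We claim no novelty for that case, compare \cite[Theorem 1.2]{MS1}. The higher syzygies need not have their multidegrees in those hyperplanes. To handle them we cut the staircase with a cube, and we treat the outer and the inner part separately.

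\begin{lem1}\label{lm:outside}
Let $J\subseteq R$ be a monomial ideal with $\dim_\K R/J=m$. Let $k\geq1$ and $J'=J+\langle x_1^k,\ldots,x_e^k\rangle$. Then
\[ \beta_i(J'/J)\leq\binom ei\frac{em}{k+1}. \]
\end{lem1}
\begin{proof}
Let $\Sigma$ be the staircase of the monomials outside $J$, and set
\[ \Sigma_j=\{u\in\Sigma\mid u_j\geq k,\ u_l<k \text{ for all } l>j\}. \]
The monomials with exponent in $\Sigma_j\cup\cdots\cup\Sigma_e$ span a submodule $M_j$ of $R/J$, and
\[ J'/J=M_1\supseteq M_2\supseteq\cdots\supseteq M_{e+1}=0. \]
Filter $M_j/M_{j+1}$ by the total degree in the variables other than $x_j$. The successive quotients are direct sums of cyclic modules, with one summand for each $j$-line that meets $\Sigma_j$. Each summand has the form
\[ R/\langle x_1,\ldots,x_{j-1},x_j^s,x_{j+1},\ldots,x_e\rangle,\qquad s\geq 1, \]
so its $i$-th Betti number is $\binom ei$. A $j$-line that meets $\Sigma_j$ has at least $k+1$ points, so there are at most $m/(k+1)$ of them. The result follows because Betti numbers are subadditive in short exact sequences.
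\end{proof}

\begin{lem1}\label{lm:inside}
Let $e\geq3$ and let $I\subsetneq R$ be a monomial ideal. Assume that all the exponents in its minimal generators are at most $k$, and that at most one minimal generator is divisible by $x_1\cdots x_e$. Then, for $i\geq 1$,
\[ \beta_i(R/I)\leq 2e\binom ei\big(4(k+1)\big)^{e-2}. \]
\end{lem1}
\begin{proof}
For $F\subseteq\{1,\ldots,e\}$ put $\eps_F=\sum_{l\in F}\eps_l$. We regard a monomial with a negative exponent as lying outside $I$. Call $b\in\N^e$ \emph{$j$-critical} if there is a set $F$ with $j\notin F$ such that
\begin{equation}\label{eq:critical}
\x^{b-\eps_F}\in I\qquad\text{and}\qquad\x^{b-\eps_F-\eps_j}\notin I.
\end{equation}
In this case $\x^{b-\eps_F}$ is divisible by a minimal generator $\x^g$ with $g_j=b_j$. In particular $b_j\leq k$.

If $b$ is not $j$-critical, then the component of multidegree $b$ of the Koszul complex of $I$ is the mapping cone of an isomorphism, namely multiplication by $x_j$. It is therefore exact. Thus $\Tor_i^R(R/I,\K)_b\cong\Tor^R_{i-1}(I,\K)_b$ vanishes unless $b$ is $j$-critical for every $j$. The Koszul complex of $R/I$ shows that this space has dimension at most $\binom ei$. So it suffices to prove that at most $2e(4(k+1))^{e-2}$ vectors are critical for every $j$.

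Observe first that \eqref{eq:critical} determines $b_j$ from $F$ and the other coordinates of $b$. Hence, once these other coordinates are given, there are at most $2^{e-1}$ possibilities for $b_j$.

Now let $b$ be critical for every $j$, and take $F$ and $g$ as above for $j=1$. We distinguish two cases.

(a) Suppose that $g_l>0$ for all $l\geq2$. Then either $b_1=g_1=0$, or $\x^g$ is the unique minimal generator divisible by all the variables. So $b_1$ takes at most two values. Choosing next $b_3,\ldots,b_e$, and $b_2$ last, we find at most $2(k+1)^{e-2}\,2^{e-1}$ vectors.

(b) Suppose that $g_l=0$ for some $l\geq2$. Put $v=b-\eps_F$ and consider the monomials
\[ x_1^s\prod_{j\neq1,l}x_j^{v_j},\qquad s\in\N. \]
The one with $s=b_1$ is divisible by $\x^g$. Those with $s<b_1$ divide $\x^{v-\eps_1}$, so they are not in $I$. Hence $b_1$ is the least $s$ for which this monomial belongs to $I$. It is thus determined by $l$, by $F\setminus\{l\}$ and by the coordinates $b_j$ with $j\neq1,l$. Choosing $b_l$ last, we find at most $(e-1)2^{e-2}(k+1)^{e-2}\,2^{e-1}$ vectors.

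Since $2\leq2^{e-2}$, the total is at most $e\,2^{2e-3}(k+1)^{e-2}=2e(4(k+1))^{e-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
By Proposition \ref{pr:initial} it suffices to bound $\beta_i(R/J)$ for $J=J_\mS$. Put $X=m^{1/(e-1)}$. If $X<8$, then a composition series of $R/J$ gives $\beta_i(R/J)\leq\binom eim\leq8\binom eim/X$.

If $X\geq8$, take $k=\lfloor X/4\rfloor-1$. Then $k\geq1$ and $X/8\leq k+1\leq X/4$. By Lemma \ref{lm:corner}, the ideal $J'=J+\langle x_1^k,\ldots,x_e^k\rangle$ satisfies the hypotheses of Lemma \ref{lm:inside}. Together with Lemma \ref{lm:outside} and the equality $X^{e-2}=m/X$, this yields
\[ \beta_i(R/J)\leq\beta_i(J'/J)+\beta_i(R/J')\leq\binom ei\Big(\frac{8em}X+2eX^{e-2}\Big)=10e\binom ei\frac mX. \qedhere \]
\end{proof}

We can now prove \cite[Conjecture 5.3]{MS1}. Let $s\geq 1$ be the integer with $\binom{e+s-1}{s-1}\leq m<\binom{e+s}s$. The bound of \cite{EGV} for the type in embedding dimension $e+1$ and multiplicity $m$ is denoted by $\mathcal D(e,m)$. It equals $\binom{e+s-2}{s-1}$ plus a nonnegative term, see \cite[Section 2]{MS2}. The conjecture states that, for each $e\geq 3$, one has $b_e(e+1,m)<\mathcal D(e,m)$ for all large $m$.

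\begin{cor1}\label{cor:conj}
For every $e\geq3$, the ratio $b_e(e+1,m)/\mathcal D(e,m)$ tends to $0$ as $m\to\infty$. In particular, the conjecture holds.
\end{cor1}
\begin{proof}
We have $m<(s+1)^e\leq(2s)^e$. Therefore
\[ \mathcal D(e,m)\geq\binom{e+s-2}{e-1}\geq\frac{s^{e-1}}{(e-1)!}\geq\frac{m^{1-1/e}}{2^{e-1}(e-1)!}, \]
whereas $b_e(e+1,m)\leq10e\,m^{1-1/(e-1)}$ by Theorem \ref{th:upper}.
\end{proof}

\subsection{The lower bound}

We now show that the exponent in Theorem \ref{th:upper} is optimal. A single semigroup will serve for all the Betti numbers at once.

\begin{thm1}\label{th:lower}
Let $d\geq2$ and $m\geq400d^3$. There is a numerical semigroup $\mS$ of embedding dimension $d+2$ and multiplicity $m$ such that, for $1\leq i\leq d+1$,
\[ \beta_i(\mS)\geq\frac1{32d}\binom d{i-1}m^{1-\frac1d}. \]
\end{thm1}

The idea is to use two small generators and $d$ much larger ones. Sums of the two small generators fill intervals. The large generators differ by powers of an integer, so their sums also fill long intervals, and they do so with few summands. We arrange that two such intervals overlap before any other relation between the two subsets can interfere.

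\begin{prop1}\label{pr:family}
Let $d\geq2$, $p\geq1$ and $\sigma\geq0$ be integers. Let $\Gamma\subseteq\{0,\ldots,p\}$ be a set with $d$ elements which contains $0$ and $p$. Assume that each of $0,1,\ldots,p-1$ is a sum of at most $\sigma$ elements of $\Gamma$. Take integers $\ell>2d+\sigma$ and $m\geq\ell^2(p+1)$, and set
\[ \theta=\lfloor m/\ell\rfloor+1,\qquad b=(p+1)m+\theta,\qquad A=\{m,m+1\},\qquad B=\{b+\gamma\mid\gamma\in\Gamma\}. \]
Then $A\cup B$ minimally generates a numerical semigroup $\mS$ of multiplicity $m$, and
\[ \beta_i(\mS)\geq\binom d{i-1}(\ell-2d-\sigma)\,p\qquad\text{for }1\leq i\leq d+1. \]
\end{prop1}
\begin{proof}
Put $P=p+1$ and write $\ell\theta=m+r$. Then $1\leq r\leq\ell$ and $\theta>\ell P$. The semigroup $\langle A\rangle$ consists of the integers $hm+y$ with $0\leq y\leq h$. Since $\ell\geq5$, we have $P<\theta+\gamma<m$ for every $\gamma\in\Gamma$, so $B$ is disjoint from $\langle A\rangle$. Also, all the elements of $B$ are smaller than $b+m$. It follows that $A\cup B$ is a minimal generating set.

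\medskip
\emph{Claim 1:} Let $j\geq\ell-d$, $\nu\geq-2$ and $0\leq y\leq(\ell-d-\sigma)p$ be integers. Then $jb+\nu m+y\in\mS$ if and only if $\nu\geq0$ or $j\geq\ell$.

\emph{Proof of Claim 1.} Note that
\begin{equation}\label{eq:yr}
0\leq y+r\leq\ell P-dp\leq \ell P-2<\theta.
\end{equation}
Suppose that $\nu\geq0$. Since $y\leq(j-\sigma)p$, division by $p$ shows that $y$ is a sum of at most $j$ elements of $\Gamma$. As $0\in\Gamma$, the integer $jb+y$ is a sum of $j$ elements of $B$, and we are done.

Suppose that $j\geq\ell$. Then
\[ jb+\nu m+y=(j-\ell)b+(\ell P+\nu+1)m+(y+r), \]
and the last two terms add up to an element of $\langle A\rangle$ by \eqref{eq:yr}.

Finally, suppose that $\nu<0$ and $j<\ell$, and put $h=jP+\nu$. Our integer equals $hm+j\theta+y$. By \eqref{eq:yr} we have $j\theta+y\leq m+r+y-\theta<m$, so this integer is smaller than $(h+1)m$. An element of $\mS$ that uses $j'$ generators from $B$ has the form
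\[ h'm+j'\theta+y',\qquad j'P\leq h',\quad0\leq y'\leq h'. \]
If it were equal to our integer, then $h'\leq h<jP$. This gives $j'<j$ and $y'<\ell P<\theta$. But then $h'm+j'\theta+y'<hm+j\theta$, a contradiction.

\medskip
Now take integers $\eta\in\{0,1\}$, $0\leq\kappa\leq d-1$ and $dp<y\leq(\ell-d-\sigma)p$, and consider
\[ z=(\ell+\kappa)b+\eta m+y. \]

\emph{Claim 2:} $\Delta_z=\{F\subseteq A\cup B\ \mid\ |F\cap A|\leq\eta\ \text{ or }\ |F\cap B|\leq\kappa\}$.

\emph{Proof of Claim 2.} Subtracting from $z$ the elements of $F$ gives
\[ (\ell+\kappa-|F\cap B|)\,b+(\eta-|F\cap A|)\,m+y',\qquad 0\leq y-dp-1\leq y'\leq y. \]
So the assertion follows from Claim 1.

\medskip
By Claim 2, $\Delta_z$ is the union of the complexes
\[ C_1=\{F\mid |F\cap A|\leq\eta\}\qquad\text{and}\qquad C_2=\{F\mid|F\cap B|\leq\kappa\}. \]
Both are cones. The subsets of $B$ with at most $\kappa$ elements form a skeleton of a simplex, whose reduced homology in degree $\kappa-1$ has dimension $\binom{d-1}\kappa$. The complex $C_1\cap C_2$ is this skeleton if $\eta=0$, and its suspension if $\eta=1$. The Mayer--Vietoris sequence gives
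\[ \dim_\K\widetilde H_{\kappa+\eta}(\Delta_z;\K)=\binom{d-1}\kappa. \]

Different triples $(\eta,\kappa,y)$ give different integers $z$, because the minimal nonfaces of $\Delta_z$ determine $\eta$ and $\kappa$. There are $(\ell-2d-\sigma)p$ values of $y$. We apply Theorem \ref{th:BH} with $\kappa+\eta=i-1$, and conclude by the identity $\binom{d-1}{i-1}+\binom{d-1}{i-2}=\binom d{i-1}$.
\end{proof}

\begin{ex1}
Let $q\geq2$, and take $d=3$, $p=q$, $\Gamma=\{0,1,q\}$, $\sigma=q-1$, $\ell=2q+5$ and $m=(2q+5)^2(q+1)$. We obtain a $5$-generated semigroup of multiplicity about $4q^3$ whose Betti numbers are at least $q^2,3q^2,3q^2,q^2$. For $q=2$ it is $\langle243,244,757,758,759\rangle$. In this case each of $6820,\ldots,6823$ is a sum of $28$ small generators and also a sum of $9$ large ones, and it has no factorization that uses both kinds.
\end{ex1}

\begin{proof}[Proof of Theorem \ref{th:lower}]
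It suffices to choose the parameters of Proposition \ref{pr:family} so that $M=(\ell-2d-\sigma)p$ is at least $m^{1-1/d}/(32d)$.

If $d=2$, take $p=1$, $\Gamma=\{0,1\}$, $\sigma=0$ and $\ell=\lfloor\sqrt{m/2}\rfloor$. Since $m\geq3200$, we get $M=\ell-4\geq\sqrt m/2$.

Assume now that $d\geq3$, and set
\[ q=\Big\lceil\Big(\frac m{16d^2}\Big)^{1/d}\Big\rceil,\qquad\ell=4dq,\qquad Y=\frac m{\ell^2},\qquad p=\lfloor Y\rfloor-1. \]
Then $2\leq q\leq2m^{1/d}$ and $16d^2(q-1)^d<m\leq16d^2q^d$. Therefore
\[ \frac{(q-1)^d}{q^2}<Y\leq q^{d-2}. \]
We check that $Y\geq d$. If $q\leq5$, then $Y\geq m/(400d^2)\geq d$. If $q\geq6$, then $Y>\frac{25}{36}\,5^{d-2}\geq d$. Thus $d-1\leq p<q^{d-2}$ and $p\geq Y/2$.

Let $\Gamma\subseteq\{0,\ldots,p\}$ be any set with $d$ elements that contains $0$, $p$ and all the powers of $q$ smaller than $p$. Such a set exists, because there are at most $d-2$ of these powers and $p+1\geq d$. Expansion in base $q$ shows that we may take $\sigma=(d-2)(q-1)$. Then $2d+\sigma\leq d(q+1)\leq\ell/2$, and $m\geq\ell^2(p+1)$ by the choice of $p$. Finally,
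\[ M\geq\frac{\ell p}2\geq\frac m{4\ell}=\frac m{16dq}\geq\frac{m^{1-1/d}}{32d}. \qedhere \]
\end{proof}

Theorem \ref{th:A} follows from Theorem \ref{th:upper} with $e=n-1$ and Theorem \ref{th:lower} with $d=n-2$.

\section{Wilf's inequality for large multiplicities}

\subsection{Preliminaries}

Throughout this section $n=e+1\geq3$, $\Sigma=\Sigma_\mS$ and $W=\max\Ap(\mS)$. We write $\E[f]$ for the average of a function $f$ over $\Sigma$. For $u\in\Sigma$, let $\tau_j(u)$ be the last point of the $j$-line of $\Sigma$ through $u$. We define the \emph{defects}
\[ \delta_j=\E\big[W-w(\tau_j(u))\big]\geq0,\qquad\delta=\delta_1+\cdots+\delta_e. \]
The next lemma is the averaging argument of Zhai \cite{Z}, with its error term kept.

\begin{lem1}\label{lm:zhai}
The following statements hold.
\begin{itemize}
\item[(a)] $\E[W-w]=\delta_j+a_j\E[u_j]$ for every $j$.
\item[(b)] $n\,\E[W-w]=W+\delta$.
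\item[(c)] If $\Sigma'\subseteq\Sigma$ is a staircase, then $n\sum_{u\in\Sigma'}(W-w(u))\geq|\Sigma'|\,W$.
\item[(d)] $n\lambda(\mS)-c(\mS)=\delta-(n-2)(m-1)/2$.
\end{itemize}
\end{lem1}
\begin{proof}
On a $j$-line, the distances to the last point and the distances to the first point have the same sum. Hence $\E[w(\tau_j(u))-w(u)]=a_j\E[u_j]$, which is (a). Adding (a) over all $j$ gives $e\,\E[W-w]=\delta+\E[w]$, which is (b). The same computation for $\Sigma'$ and its own lines gives (c), since the corresponding defects are nonnegative.

By Selmer's formulas \cite[Proposition 2.12]{RG}, we have $c(\mS)=W-m+1$, and $\mS$ has $\E[w]-(m-1)/2$ gaps. Thus $\lambda(\mS)=\E[W-w]-(m-1)/2$, and (d) follows from (b).
\end{proof}

Zhai's result rests on the inequality $\delta\geq0$. To reach Wilf's inequality we need a positive lower bound for $\delta$.

\subsection{A lower bound for the defect}

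The defect is small when $\Sigma$ is close to the simplex $\{u\mid w(u)\leq W\}$. A large simplex has many corners with positive coordinates, which Lemma \ref{lm:corner} forbids. The following proposition makes this precise.

\begin{prop1}\label{pr:defect}
If $\E[u_j]\geq6n^2$ for some $j$, then $\delta\geq W/(24n^3)$.
\end{prop1}
\begin{proof}
Put $h=6n^2$ and assume, by contradiction, that $\delta<W/(4nh)$. By Lemma \ref{lm:zhai}(a) and (b),
\begin{equation}\label{eq:long}
a_j\E[u_j]\geq\frac Wn-\delta_j\geq\frac W{2n}.
\end{equation}

\medskip
\emph{Claim 1:} $a_k\leq W/h$ for every $k$.

\emph{Proof of Claim 1.} Suppose that $a_k>W/h$. Then $u_k<h$ for all $u\in\Sigma$, and in particular $k\neq j$. Fix all the coordinates except $u_j$ and $u_k$, so as to obtain a nonempty plane section $Y$ of $\Sigma$. Call its $k$-lines columns and its $j$-lines rows.

The columns of a given height $s\in\{1,\ldots,h\}$ are consecutive. Let $\omega_s$ be their number. If one of them is followed by $l$ further columns of the same height, then its last point $v$ satisfies $v+l\eps_j\in\Sigma$, and so $W-w(v)\geq la_j$. Therefore
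\begin{equation}\label{eq:columns}
\sum_{u\in Y}\big(W-w(\tau_k(u))\big)\geq a_j\sum_{s=1}^hs\binom{\omega_s}2.
\end{equation}
The row with $u_k=y$ has $L_y=\sum_{s>y}\omega_s$ points. By the Cauchy--Schwarz inequality,
\[ 2\sum_{u\in Y}u_j\leq\sum_{y\geq 0}L_y^2\leq h\sum_{y\geq 0}\sum_{s>y}\omega_s^2=h\sum_{s=1}^h s\,\omega_s^2. \]
Since $\sum_ss\,\omega_s=|Y|$, the right-hand side of \eqref{eq:columns} is at least $a_j\big(\frac1h\sum_{u\in Y}u_j-\frac12|Y|\big)$. We add over all the sections and use $\E[u_j]\geq h$ and \eqref{eq:long}. This gives
\[ \delta_k\geq a_j\Big(\frac{\E[u_j]}h-\frac12\Big)\geq\frac{a_j\E[u_j]}{2h}\geq\frac W{4nh}, \]
a contradiction.

\medskip
Set $r_k=\lceil W/(ha_k)\rceil$. By Claim 1, $W/h\leq r_ka_k\leq2W/h$.

\medskip
\emph{Claim 2:} For every $k$ and every $s\in\N$, at most $m/(2n)$ points of $\Sigma$ satisfy $s\leq u_k<s+r_k$.

\emph{Proof of Claim 2.} Translation by $-s\eps_k$ reduces the claim to the case $s=0$. The set $\Sigma'=\{u\in\Sigma\mid u_k<r_k\}$ is a staircase. A $k$-line of $\Sigma$ with $L$ points has at most $r_k$ points in $\Sigma'$, and each of them satisfies $w(\tau_k(u))-w(u)\leq La_k$. The numbers $L$ add up to $m$. By Lemma \ref{lm:zhai}(c),
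\[ \frac{|\Sigma'|\,W}n\leq\sum_{u\in\Sigma'}(W-w(u))\leq m\delta_k+mr_ka_k\leq\frac{3mW}h. \]
Thus $|\Sigma'|\leq3nm/h=m/(2n)$.

\medskip
Now remove from $\Sigma$ the points with $u_k<r_k$ for some $k\in\{2,\ldots,e\}$. By Lemma \ref{lm:corner} there is at most one corner $g^*$ with all its coordinates positive. If it exists, remove also the points with $g^*_2\leq u_2<g^*_2+r_2$. By Claim 2, at least $m/2$ points remain.

Let $u$ be a remaining point and put $v=\tau_1(u)$. There is a corner $g\leq v+\eps_1$, and necessarily $g_1=v_1+1>0$. We assert that $u_k\geq g_k+r_k$ for some $k\geq2$. If $g\neq g^*$, then $g_k=0$ for some $k\geq2$, and this $k$ works. If $g=g^*$, then $u_2=v_2\geq g^*_2$, and $k=2$ works.

For such a $k$, put $u'=u-r_k\eps_k\in\Sigma$. We have $v-r_k\eps_k\in\Sigma$ and $g\leq v-r_k\eps_k+\eps_1$, so $\tau_1(u')=v-r_k\eps_k$. Consequently,
\[ W-w(\tau_1(u'))\geq r_ka_k\geq W/h. \]
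Each point $u'$ is obtained from at most $e-1$ points $u$, one for each $k$. We conclude that
\[ \delta_1\geq\frac1{2(e-1)}\cdot\frac Wh>\frac W{4nh}, \]
which contradicts our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Let $s=\E[|u|]$. At least half of the points of $\Sigma$ satisfy $|u|\leq2s$. Using $\binom Ne\leq(3N/e)^e$, we get
\[ 2(343n^3)^e\leq(7n)^{3n}\leq m\leq2\binom{\lfloor2s\rfloor+e}e\leq2\Big(\frac{6s}e+3\Big)^e. \]
Hence $s\geq57n^3e$. So $\E[u_j]\geq57n^3$ for some $j$, and Proposition \ref{pr:defect} applies. Moreover, since $e\geq2n/3$,
\[ W\geq\E[w]\geq ms\geq38n^4m. \]
Now Lemma \ref{lm:zhai}(d) gives
\[ n\lambda(\mS)-c(\mS)\geq\frac W{24n^3}-\frac{nm}2\geq\frac W{24n^3}-\frac W{76n^3}\geq\frac W{36n^3}\geq\frac{c(\mS)}{36n^3}. \qedhere \]
\end{proof}

\begin{cor1}
For each $n$, the counterexamples to Wilf's conjecture of embedding dimension $n$, if there are any, have only finitely many different multiplicities.
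\end{cor1}

The constant in Theorem \ref{th:B} cannot be replaced by one larger than $1/(n-1)$, whatever the threshold for $m$.

\begin{ex1}\label{ex:density}
Let $a=n-1\geq2$, let $q>1$ satisfy $q\equiv1\pmod a$, and let $k$ be large. The semigroup $\mathcal T=\langle a,ka+1,\ldots,ka+a-1\rangle$ has conductor $ka$, and $\lambda(\mathcal T)=k$. Consider
\[ \mS=\langle qa,\ (q+1)a,\ q(ka+1),\ldots,q(ka+a-1)\rangle. \]
It has embedding dimension $n$ and multiplicity $qa$. It is the union of the sets $j(q+1)a+q\mathcal T$ for $0\leq j<q$, which lie in different classes modulo $q$. Thus, for fixed $q$ and $k\to\infty$, we have $c(\mS)=qka+O(1)$ and $\lambda(\mS)=qk+O(1)$. Hence $\lambda(\mS)/c(\mS)$ tends to $1/(n-1)$.
\end{ex1}

\section{Conclusions and open questions}

Theorem \ref{th:A} shows that, as far as the order of growth is concerned, the Betti numbers of numerical semigroups of height $e$ behave like those of arbitrary Cohen--Macaulay rings of codimension $e-1$. It also shows that all the Betti numbers have the same extremal order. The leading constants remain unknown.

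\begin{prob1}
Decide whether $b_i(n,m)/m^{1-1/(n-2)}$ has a limit as $m\to\infty$, and compute it.
\end{prob1}

In Proposition \ref{pr:family} the constant improves when the sums of elements of $\Gamma$ cover an interval more efficiently. This suggests that the answer is related to the postage stamp problem.

Concerning Wilf's inequality, consider the lower limit of $\lambda(\mS)/c(\mS)$ as the multiplicity grows and the embedding dimension $n$ stays fixed. By Theorem \ref{th:B} and Example \ref{ex:density}, it lies between $1/n+1/(36n^4)$ and $1/(n-1)$.

\begin{quest1}
Is this lower limit equal to $1/(n-1)$ for all large $n$?
\end{quest1}

We have made no attempt to optimize the threshold $(7n)^{3n}$. However, our proof needs a staircase with long lines, so the following question seems to require a different argument.

\begin{quest1}
Can one prove Wilf's conjecture for all numerical semigroups with $m\geq n^C$, for some absolute constant $C$?
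\end{quest1}

\end{document}
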